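\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\PF}{\mathrm{PF}^{+,\times}}
\newcommand{\Lpt}{\mathcal{L}_{+,\times}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\UU}{\mathcal{U}}

\title[A short proof of Ax's theorem with two characters]{A short proof of Ax's theorem with an additive and a multiplicative character}
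\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ludwig proved that the continuous theory $\PF$ is the asymptotic theory of finite fields, and already of prime fields, carrying an additive and a multiplicative character of large order. We give a short proof from the Weil bounds and Ax's theorem for pure fields. It needs neither quantifier elimination nor the Erd\H{o}s--Tur\'an--Koksma inequality: one explicit trigonometric polynomial yields both the embedding lemma and the characters on the finite fields. Quantifier elimination is recovered afterwards, and the argument also determines the limit theory of a multiplicative character in positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Weil's Riemann hypothesis for curves is the geometric input to Ax's description \cite{Ax} of the theory of finite fields, whose infinite models are the \textbf{pseudofinite fields}. Their definable sets were studied further by Kiefe \cite{Kiefe} and by Chatzidakis, van den Dries and Macintyre \cite{CDM}. Weil's work also gives cancellation in character sums \cite{Weil}, and Kowalski \cite{Kowalski} obtained estimates of this kind over definable sets. Hrushovski \cite{Hrushovski} then made an additive character part of the structure, as a predicate in continuous logic, and proved the analogue of Ax's theorem. Ludwig \cite{Ludwig} did the same for an additive and a multiplicative character together, the resulting theory being $\PF$. This article gives a simpler proof of his theorem.

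\medskip
\textbf{Presentation of main results.} The language $\Lpt$ consists of the ring language and complex-valued predicates $\Psi,\chi$ for the two characters. The axioms of $\PF$ are recalled in Definition \ref{def:theory}.

\begin{theoremintro}[Ludwig; see Theorem \ref{thm:limit}]\label{thm:intro}
The common $\Lpt$-theory of all finite fields with an additive and a multiplicative character, extended by axioms saying that both characters have infinite order, is equivalent to $\PF$. The same holds with prime fields in place of finite fields.
\end{theoremintro}

That the axioms hold in the limit is a direct consequence of the Weil bounds, and here we argue as in \cite{Hrushovski,Ludwig}. The work lies in the converse. In \cite{Ludwig} the axioms are first shown to be equivalent to a density property. This leads to quantifier elimination in a larger language, and so to a description of each completion by its algebraic numbers. The characters on number fields are then encoded in sentences. These are satisfied in prime fields by means of the \v{C}ebotarev theorem, the structure of the multiplicative group of a number field and the Erd\H{o}s--Tur\'an--Koksma inequality.

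We approximate a whole countable model $F$ at once, so that the completions never have to be described. There are three steps.
\begin{enumerate}[(1)]
\item By Ax's theorem, the pure field $F$ embeds elementarily into an ultraproduct $F^*$ of prime fields.
\item Any character of a countable subgroup of an ultraproduct of finite abelian groups is a limit of characters of the factors (Lemma \ref{lem:lifting}). This extends $\Psi$ and $\chi$ to $F^*$, with no change to the primes or the ultrafilter.
\item Now $F\subseteq F^*$ are models of $\PF$, with $F$ relatively algebraically closed in $F^*$. Such an extension is elementary (Theorem \ref{thm:mc}). The back-and-forth is short because the base field already has Galois group $\hat{\ZZ}$.
\end{enumerate}
Steps (2) and (3) rest on the same elementary estimate, Lemma \ref{lem:peak}. It allows arbitrary relations among the elements involved, so that we need no additive or multiplicative bases and no separate treatment of roots of unity. The only deep results we quote are the Weil bounds and Ax's theorem for fields without characters (which contains the use of \v{C}ebotarev). Both underlie \cite{Ludwig} as well.

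Several of the ideas are old. Lemma \ref{lem:peak} adapts the proof of Kronecker's theorem by positive kernels, due to Bohr and Jessen \cite{BJ}. Testing the axioms on a peaked trigonometric polynomial is an idea from \cite[Lemma 3.5]{Hrushovski}. Lemma \ref{lem:lifting} is a form of Kronecker's theorem and also follows from Pontryagin duality; related liftings occur in nonstandard harmonic analysis \cite{Zlatos}. The back-and-forth follows the pattern of \cite{Ax,AK,Hrushovski,Ludwig}. Our contribution is the route through steps (1)--(3) and the direct derivation of the embedding lemma from the axioms.

\subsection*{Structure of the article}
Section \ref{sec:prelim} contains the quoted facts and Lemma \ref{lem:peak}. In Section \ref{sec:axioms} we state the axioms and check them in ultraproducts. Section \ref{sec:mc} carries out step (3), and Section \ref{sec:limit} finishes the proof of Theorem \ref{thm:intro}. Section \ref{sec:further}, which is not needed for that proof, derives Ludwig's quantifier elimination and two variants of the theorem. We do not revisit his results on integration and simplicity.

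\section{Preliminaries}\label{sec:prelim}

\subsection{Character sums over curves}
A \textit{field with characters} is a field $K$ with homomorphisms $\Psi:(K,+)\to S^1$ and $\chi:K^\times\to S^1$, where we put $\chi(0)=0$. Extensions and embeddings are understood to respect both characters, unless we speak of \textit{pure} fields.

\begin{fact}[Weil bounds; \cite{Weil,Perelmuter}, see also \cite{CM}]\label{fact:weil}
Let $X$ be a smooth projective absolutely irreducible curve over a finite field $\FF_q$ of characteristic $p$, with characters $\Psi\neq1$ and $\chi$. Then $|X(\FF_q)|=q+O(\sqrt q)$. If $u,v\in\FF_q(X)$, $v\neq 0$, satisfy $0<\deg u<p$ or $0<\deg v<\ord(\chi)$, then
\[\sum_x\Psi(u(x))\chi(v(x))=O(\sqrt q),\]
the sum being over the points of $X(\FF_q)$ where $u$, $v$ and $1/v$ are regular. The implied constants depend only on the genus of $X$ and on $\deg u$ and $\deg v$.
\end{fact}

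Here constant functions have degree $0$. The usual statement excludes only the case where, over $\bar{\FF}_q$ and up to constants, $u$ has the form $w^p-w$ and $v$ is an $\ord(\chi)$-th power. Our hypothesis rules this out, since $p$ would then divide $\deg u$ and $\ord(\chi)$ would divide $\deg v$.

\subsection{Pseudofinite fields}
We write $\Gal(K)$ for the absolute Galois group of $K$. A perfect field $F$ with $\Gal(F)\cong\hat{\ZZ}$ is \textit{pseudofinite} if all absolutely irreducible varieties over $F$ have $F$-points. For infinite $F$ it is enough to test this on plane curves \cite[Section 11.2]{FJ}. All our ultraproducts are taken along a non-principal ultrafilter $\UU$ on $\mathbb{N}$, to which \textit{almost all} refers. In particular they are $\aleph_1$-saturated.

\begin{fact}[Ax \cite{Ax}; see also {\cite[Chapter 20]{FJ}}]\label{fact:ax}
An infinite pure field is pseudofinite if and only if it is elementarily equivalent to an ultraproduct of finite fields. In characteristic $0$ these can be taken to be prime fields.
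\end{fact}

\subsection{Continuous logic}
Fields with characters are $\Lpt$-structures in the sense of \cite{BBHU}, with the discrete metric and with each complex predicate read as two real ones. Ring formulas are then $\{0,1\}$-valued formulas. We use \L o\'s's theorem, L\"owenheim--Skolem, saturation and back-and-forth, as well as the fact that each model of the common theory of a class is elementarily equivalent to an ultraproduct of members of the class.

A non-trivial subgroup of $S^1$ has an element at distance at least $1$ from $1$. Hence the characters have \textit{infinite order} exactly when the following conditions hold for all $r\geq1$:
\[\sup_x|\Psi(x)^r-1|\geq1,\qquad\sup_x|\chi(x)^{r+1}-\chi(x)|\geq1.\]

\subsection{A trigonometric polynomial}

\begin{notation}
For $m\in\ZZ^d$ and a $d$-tuple $x$ we write $m\cdot x=\sum_jm_jx_j$ and $x^m=\prod_jx_j^{m_j}$. Characters are applied to tuples coordinatewise. The \textit{exponents} of a Laurent polynomial $\sum_mc_mz^m$ are the $m$ with $c_m\neq0$. We put $\TT^d=(S^1)^d$ and, for a subgroup $\Lambda\leq\ZZ^d$,
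\[\Lambda^\perp=\{z\in\TT^d\mid z^m=1\text{ for all }m\in\Lambda\}.\]
\end{notation}

\begin{lemma}\label{lem:peak}
Let $\Lambda\leq\ZZ^d$ and $0<\epsilon\leq1$. There is a Laurent polynomial $h$ with integer coefficients, real-valued on $\TT^d$ and with no exponent in $\Lambda$, such that every $z\in\Lambda^\perp$ with $h(z)>-1$ satisfies $|z_j-1|<\epsilon$ for all $j$.
\end{lemma}

\begin{proof}
For $N\geq1$ put
\[k(z)=\prod_{j=1}^d(2+z_j+z_j^{-1})^N=\sum_mc_mz^m,\qquad h(z)=\sum_{m\notin\Lambda}c_mz^m.\]
We have $c_m=c_{-m}\geq0$ and $c_0=\binom{2N}{N}^d\geq4^{dN}(2N+1)^{-d}$. Thus $h$ is real on $\TT^d$, and $h\leq k-c_0$ on $\Lambda^\perp$. On the unit circle $2+z_j+z_j^{-1}=4-|z_j-1|^2$. So if $z\in\Lambda^\perp$ and $|z_j-1|\geq\epsilon$ for some $j$, then
\[h(z)\leq4^{dN}\left((1-\epsilon^2/4)^N-(2N+1)^{-d}\right).\]
The right-hand side is less than $-1$ once $N$ is large.
\end{proof}

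\section{Axiomatisation}\label{sec:axioms}

For a curve $C\subseteq\mathbb{A}^n$ let $C'$ be the open subset on which no coordinate vanishes. The following is \cite[Definition 3.7]{Ludwig} in our notation.

\begin{definition}\label{def:theory}
A field with characters $F$ is a model of $\PF$ if it has characteristic $0$, if $\Gal(F)\cong\hat{\ZZ}$, and if it satisfies the following scheme.
\begin{itemize}
\item[(W)] Let $h\in\mathbb{Q}[Y_1^{\pm1},\dots,Y_n^{\pm1},Z_1^{\pm1},\dots,Z_n^{\pm1}]$ be real-valued on $\TT^{2n}$, and let $C\subseteq\mathbb{A}^n$ be an absolutely irreducible curve over $F$ lying in no coordinate hyperplane. Suppose that for each monomial $Y^sZ^t$ of $h$ at least one of the functions $s\cdot x$ and $x^t$ is non-constant on $C'$. Then
\[\sup\{h(\Psi(x),\chi(x))\mid x\in C'(F)\}\geq0.\]
\end{itemize}
\end{definition}

As in \cite{Ludwig}, the conclusion includes that $C'(F)$ is non-empty. For given $h$, the hypotheses on $C$ are first-order in the coefficients of its equations once their degrees are bounded (see \cite{DS}), so this is indeed an $\Lpt$-theory.

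\begin{remark}\label{rem:basic}
Let $F\models\PF$. Taking $h=Y_j+Y_j^{-1}$ for a non-constant coordinate $x_j$ gives a rational point on every absolutely irreducible plane curve other than the axes, so $F$ is pseudofinite. Taking $C=\mathbb{A}^1$ and $h=-Y^r-Y^{-r}$ or $h=-Z^r-Z^{-r}$ shows that both characters have infinite order. The groups $\Psi(F)$ and $\chi(F^\times)$ are therefore dense in $S^1$, and equal to $S^1$ if $F$ is $\aleph_1$-saturated.
\end{remark}

\begin{theorem}\label{thm:ultra}
Let $(F,\Psi,\chi)=\prod_\UU(\FF_{q_i},\Psi_i,\chi_i)$. If $F$ has characteristic $0$, almost all $\Psi_i$ are non-trivial and $\chi$ has infinite order, then $F\models\PF$. In particular this holds whenever $\Psi$ and $\chi$ both have infinite order.
\end{theorem}

\begin{proof}
By Fact \ref{fact:ax} only (W) has to be checked. Given $h$ and $C$, choose representatives for the coefficients of the equations of $C$. For almost all $i$ they define a curve $C_i$ over $\FF_{q_i}$ satisfying the hypotheses of (W). Let $X_i$ be its smooth projective model. As the $C_i$ have bounded degree, there are bounds independent of $i$ for the genus of $X_i$, for the number of points to be removed from $X_i$ and $C_i'$ to make them isomorphic, and for the degrees of $u=s\cdot x$ and $v=x^t$, where $Y^sZ^t$ is a monomial of $h$. One of $u,v$ is non-constant, while $\mathrm{char}(\FF_{q_i})$ and $\ord(\chi_i)$ tend to infinity along $\UU$. So Fact \ref{fact:weil} applies to each monomial, and for almost all $i$
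\[\sum_{x\in C_i'(\FF_{q_i})}h(\Psi_i(x),\chi_i(x))=O(\sqrt{q_i}),\qquad|C_i'(\FF_{q_i})|=q_i+O(\sqrt{q_i}).\]
For each such $i$ pick a point at which the summand is at least its average. These points define $x\in C'(F)$ with $h(\Psi(x),\chi(x))\geq0$. For the last assertion, note that $\Psi^p=1$ in characteristic $p$.
\end{proof}

\section{Model completeness}\label{sec:mc}

We first prove an embedding lemma in which Galois groups play no role.

\begin{lemma}\label{lem:embedding}
Let $K$ be a subfield of a $|K|^+$-saturated model $F\models\PF$. Let $E\supseteq K$ be an extension of fields with characters, of transcendence degree at most $1$, with $K$ relatively algebraically closed in $E$. Then $E$ embeds into $F$ over $K$.
\end{lemma}

\begin{proof}
We need a $K$-algebra homomorphism $E\to F$ preserving the characters; it will be injective because $E$ is a field. Let $a=(a_1,\dots,a_n)$ be a tuple from $E\setminus K$, let $C$ be its locus over $K$, and let $0<\epsilon\leq1$. By saturation it is enough to find $x\in C(F)$ with
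\begin{equation}\label{eq:goal}
|\Psi(x_j)-\Psi(a_j)|<\epsilon\quad\text{and}\quad|\chi(x_j)-\chi(a_j)|<\epsilon\qquad(1\leq j\leq n).
\end{equation}
The extension $E/K$ is regular and every element of $E\setminus K$ is transcendental over $K$. Hence $C$ is an absolutely irreducible curve on which no coordinate is constant. Consider the group
\[\Lambda=\{(s,t)\in\ZZ^n\times\ZZ^n\mid s\cdot a\in K\text{ and }a^t\in K\}.\]
If $(s,t)\in\Lambda$, then $s\cdot x=s\cdot a$ and $x^t=a^t$ identically on $C'$. If $(s,t)\notin\Lambda$, then one of $s\cdot x$ and $x^t$ is non-constant on $C'$. Let $h$ be given by Lemma \ref{lem:peak} for $\Lambda$ and $\epsilon$.

By Remark \ref{rem:basic} there are $b_j\in F$ and $c_j\in F^\times$ with $\Psi(b_j)=\Psi(a_j)$ and $\chi(c_j)=\chi(a_j)$. Let $D\subseteq\mathbb{A}^{2n}$ be the image of $C$ under the affine embedding
\[x\mapsto(x_1-b_1,\dots,x_n-b_n,\;x_1/c_1,\dots,x_n/c_n).\]
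No coordinate is constant on $D$ and no exponent of $h$ lies in $\Lambda$. Thus (W) applies to $D$ and $h(Y_1,\dots,Y_n,Z_{n+1},\dots,Z_{2n})$. It gives $x\in C'(F)$ such that $h(z)>-1$, where
\[z=\left(\frac{\Psi(x_1)}{\Psi(a_1)},\dots,\frac{\Psi(x_n)}{\Psi(a_n)},\frac{\chi(x_1)}{\chi(a_1)},\dots,\frac{\chi(x_n)}{\chi(a_n)}\right).\]
Since the characters of $E$ and $F$ agree on $K$, for $(s,t)\in\Lambda$ we have
\[z^{(s,t)}=\frac{\Psi(s\cdot x)\chi(x^t)}{\Psi(s\cdot a)\chi(a^t)}=1.\]
So $z\in\Lambda^\perp$, and \eqref{eq:goal} follows from the choice of $h$.
\end{proof}

\begin{remark}
A Laurent polynomial with rational coefficients that is real on the torus takes the same value at $z$ and $z^{-1}$, so it cannot single out an arbitrary point. Moving the target to $(1,\dots,1)$ by means of the $b_j$ and $c_j$ lets us use (W) with rational coefficients, exactly as stated.
\end{remark}

\begin{theorem}\label{thm:mc}
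Let $K\subseteq F$ be models of $\PF$ with $K$ relatively algebraically closed in $F$. Then $K\preceq F$.
\end{theorem}

\begin{proof}
Take $|K|^+$-saturated $F_1\succeq K$ and $F_2\succeq F$. For a field $E$ with $K\subseteq E\subseteq F_j$ consider the restriction maps
\[\Gal(F_j)\longrightarrow\Gal(E)\longrightarrow\Gal(K).\]
Their composite is onto, as $K$ is relatively algebraically closed in $F_j$. Being a surjection $\hat{\ZZ}\to\hat{\ZZ}$, it is bijective. Now $E$ is relatively algebraically closed in $F_j$ if and only if the first map is onto, hence if and only if the second is injective. This last condition depends only on the $K$-isomorphism type of $E$.

Consider the $K$-isomorphisms $f:E_1\to E_2$ between relatively algebraically closed subfields $E_j\subseteq F_j$ that contain $K$ and have cardinality $|K|$. The identity of $K$ is one of them. Given such an $f$ and $a\in F_1$, let $E$ be the relative algebraic closure of $E_1(a)$ in $F_1$. Lemma \ref{lem:embedding} extends $f$ to an embedding $E\to F_2$, and by the first paragraph the image is relatively algebraically closed. The same works with $F_1$ and $F_2$ exchanged. We thus have a back-and-forth system, so $F_1\equiv_KF_2$, that is, $K\preceq F$.
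\end{proof}

\section{Limit theory}\label{sec:limit}

To find the characters on the finite fields we use Lemma \ref{lem:peak} a second time, with orthogonality of characters in the place of (W).

\begin{lemma}\label{lem:lifting}
Let $(G_i)_{i\in\mathbb{N}}$ be finite abelian groups, $H$ a countable subgroup of $\prod_\UU G_i$ and $\rho:H\to S^1$ a character. Then there are characters $\rho_i$ of $G_i$ whose ultralimit restricts to $\rho$ on $H$.
\end{lemma}

\begin{proof}
Write the groups additively, enumerate $H$ as $g_1,g_2,\dots$ and fix representatives $(g_j(i))_i$. Call a character $\theta$ of $G_i$ \textit{$d$-good} if $|\theta(g_j(i))-\rho(g_j)|<1/d$ for all $j\leq d$.

Fix $d\geq 1$, and let $h$ be given by Lemma \ref{lem:peak} for $\Lambda=\{m\in\ZZ^d\mid\sum_jm_jg_j=0\}$ and $\epsilon=1/d$. The group $\Lambda$ is finitely generated and $h$ has finitely many exponents. So for almost all $i$ the element $\sum_jm_jg_j(i)$ is zero for every $m\in\Lambda$ and non-zero for every exponent $m$ of $h$. For such an $i$ and a character $\theta$ of $G_i$ put $z_\theta=(\theta(g_j(i))/\rho(g_j))_{j\leq d}$, so that
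\[z_\theta^m=\theta\Big(\sum_jm_jg_j(i)\Big)\Big/\rho\Big(\sum_jm_jg_j\Big).\]
Then $z_\theta\in\Lambda^\perp$ for all $\theta$, and $\sum_\theta h(z_\theta)=0$ by orthogonality. Some $\theta$ therefore has $h(z_\theta)\geq0$, and this $\theta$ is $d$-good.

Now let $\rho_i$ be a $d$-good character of $G_i$ with $d\leq i$ as large as possible, or the trivial character if there is none. For each $d$, almost all $\rho_i$ are $d$-good, which proves the lemma.
\end{proof}

\begin{theorem}\label{thm:limit}
For an $\Lpt$-structure $(F,\Psi,\chi)$ the following are equivalent.
\begin{enumerate}[(a)]
\item $F$ is a model of $\PF$.
\item $F$ is a model of the common theory of all finite prime fields with characters, and $\Psi$ and $\chi$ have infinite order.
\item $F$ is a model of the common theory of all finite fields with characters, and $\Psi$ and $\chi$ have infinite order.
\end{enumerate}
\end{theorem}

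\begin{proof}
Clearly (b) implies (c). Under (c), $F$ is elementarily equivalent to an ultraproduct of finite fields with characters. Both characters of this ultraproduct have infinite order, so (a) follows from Theorem \ref{thm:ultra}.

Assume (a). We may suppose that $F$ is countable. By Remark \ref{rem:basic}, $F$ is pseudofinite and its characters have infinite order. By Fact \ref{fact:ax} and saturation, the pure field $F$ embeds elementarily into an ultraproduct $F^*=\prod_\UU\FF_{p_i}$ of prime fields. In particular it is relatively algebraically closed in $F^*$. Apply Lemma \ref{lem:lifting} to $\Psi$ on $F\leq\prod_\UU(\FF_{p_i},+)$ and to $\chi$ on $F^\times\leq\prod_\UU\FF_{p_i}^\times$. We obtain characters $\Psi_i,\chi_i$ with
\[(F,\Psi,\chi)\subseteq\prod_\UU(\FF_{p_i},\Psi_i,\chi_i).\]
The characters on the right extend $\Psi$ and $\chi$, so they have infinite order, and the right-hand side is a model of $\PF$ by Theorem \ref{thm:ultra}. By Theorem \ref{thm:mc} the inclusion is elementary. This gives (b).
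\end{proof}

\section{Further remarks}\label{sec:further}

The proof of Theorem \ref{thm:intro} is now complete. We end with some consequences of the same lemmas.

\medskip
\textbf{Completions.} The description of the completions \cite[Corollary 4.11]{Ludwig} can be recovered with the help of two more facts on pure fields.

\begin{fact}\label{fact:pure}
Modulo the theory of pseudofinite fields, each ring formula is a boolean combination of formulas $\exists y\,P(x,y)=0$ with $P$ an integral polynomial and $y$ a single variable \cite[Theorem 2]{Kiefe}. In a pure pseudofinite field, the model-theoretic algebraic closure of a set is the relative algebraic closure of the subfield it generates \cite[(4.5)]{CP}.
\end{fact}

\begin{corollary}\label{cor:completions}
Let $K$ be a field with characters that is a relatively algebraically closed subfield of two models $F_1,F_2$ of $\PF$. Then $F_1\equiv_KF_2$.
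\end{corollary}

\begin{proof}
We may take all three fields countable. By Fact \ref{fact:pure} the pure fields $F_1,F_2$ are elementarily equivalent over $K$, and $K$ is model-theoretically algebraically closed in them. So they have a common elementary extension $M$ in which $F_1\cap F_2=K$ \cite[Section 6.4]{Hodges}. By L\"owenheim--Skolem and Fact \ref{fact:ax} we may take $M$ to be an ultraproduct of prime fields. As $F_1\cap F_2=K$, the given characters glue to characters of $F_1+F_2$ and $F_1^\times F_2^\times$. Extend these to $M$ by Lemma \ref{lem:lifting}. Then $M\models\PF$ by Theorem \ref{thm:ultra}, and $F_1,F_2\preceq M$ by Theorem \ref{thm:mc}.
\end{proof}

\textbf{Quantifier elimination.} The definitional expansion $\mathcal{L}^{\mathrm{sym}}_{\kappa,+,\times}$ of \cite[Definition 4.3]{Ludwig} has two kinds of new symbols. For integral polynomials $P,Q$, the function $\kappa_{P,Q}(a)$ returns the common value of $Q(a,y)$ at the roots $y\in F$ of $P(a,y)$; it returns $0$ if there is no root or no common value. For integer tuples $s,t$ and a ring formula $\phi(x,a)$ with finitely many solutions for all $a$ in all models, there is a predicate
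\[\Theta^{\phi,s,t}(a)=\sum_{x\,:\,\phi(x,a)}\Psi(s\cdot x)\chi(x^t),\]
where $x^t$ is read as $0$ if a coordinate of $x$ vanishes.

\begin{corollary}[{\cite[Theorem 4.10]{Ludwig}}]
$\PF$ eliminates quantifiers in $\mathcal{L}^{\mathrm{sym}}_{\kappa,+,\times}$.
\end{corollary}

\begin{proof}
Let $A$ be a common substructure of models $F_1,F_2$. We must show $F_1\equiv_AF_2$. Since $\kappa_{P,1}(a)=1$ says that $P(a,y)$ has a root, the pure fields are elementarily equivalent over $A$ by Fact \ref{fact:pure}. We may therefore identify the algebraic closures of $A$ in the two pure fields with one field $K$. The group $K\times K^\times$ then carries two characters $\rho_j(u,v)=\Psi_j(u)\chi_j(v)$, $j=1,2$.

Let $\Gamma$ be the profinite group of automorphisms of the pure field $K$ over $A$. By Fact \ref{fact:pure}, the orbit $\Gamma(u,v)$ is the finite set of realisations of the ring type of $(u,v)$ over $A$. It is thus defined in both fields by one ring formula over $A$, in which we may include a bound on the number of solutions. So the sum of $\rho_j$ over the orbit is the value of a predicate $\Theta$ at a tuple from $A$ (if $u=0$, use the orbit of $v$ alone), and it does not depend on $j$.

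Let $B\subseteq K$ be a subfield generated by a finite $\Gamma$-invariant set, and let $\Gamma_B$ be the finite group induced on it by $\Gamma$. We have shown that
\[\sum_{\gamma\in\Gamma_B}\rho_1\circ\gamma=\sum_{\gamma\in\Gamma_B}\rho_2\circ\gamma\qquad\text{on }B\times B^\times.\]
Distinct characters are linearly independent, so $\rho_1=\rho_2\circ\gamma$ on $B\times B^\times$ for some $\gamma\in\Gamma$. By compactness of $\Gamma$, one $\gamma$ works for all $B$. It is an isomorphism $(K,\Psi_1,\chi_1)\to(K,\Psi_2,\chi_2)$ fixing $A$, and Corollary \ref{cor:completions} applies.
\end{proof}

\textbf{The standard additive character.} Condition (c) of Theorem \ref{thm:limit} may be restricted to finite fields with the additive character $\exp(2\pi\sqrt{-1}\,\mathrm{Tr}(x)/p)$. This is \cite[Theorem 5.11]{Ludwig}, the additive case being due to Hrushovski \cite[Proposition 3.16]{Hrushovski}. Indeed, in our proof $\Psi_i(x)=\exp(2\pi\sqrt{-1}\,c_ix/p_i)$ with $p_i\nmid c_i$ for almost all $i$. By Dirichlet's theorem choose a prime $e_i>i$ with $e_i\equiv c_i\pmod{p_i}$. The standard character of the field with $p_i^{e_i}$ elements extends $\Psi_i$, and we extend $\chi_i$ arbitrarily. Every new element has degree $e_i$ over $\FF_{p_i}$, so $F^*$ is relatively algebraically closed in the new ultraproduct. By Theorems \ref{thm:ultra} and \ref{thm:mc} it is an elementary substructure.

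\medskip
\textbf{The multiplicative case in positive characteristic.} The last remark of \cite{Ludwig} raises the question of the limit theory of $(\FF_q,\chi_q)$ in characteristic $p$ when $\chi$ has infinite order. Our proof answers it. The axioms say that $F$ is perfect of characteristic $p$, that $\Gal(F)\cong\hat{\ZZ}$, that $\chi$ is a character, and that (W) holds for polynomials in the variables $Z$ alone.

To see this, delete $\Psi$, $s$ and the $b_j$ from Sections \ref{sec:axioms}--\ref{sec:limit}. Use $Z_j+Z_j^{-1}$ to get points in Remark \ref{rem:basic}, take $u=0$ in Fact \ref{fact:weil}, and use finite fields instead of prime fields in Fact \ref{fact:ax}. The fields are infinite because $\chi$ has infinite order. In Section \ref{sec:mc}, characteristic $0$ served only to make the subfields perfect. This remains true of the subfields in the back-and-forth, since each is isomorphic to a relatively algebraically closed subfield of a perfect field.

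\end{document}
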